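\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[linesnumbered,ruled,lined]{algorithm2e}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\bigO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title[Distinguishers for graph products]{A short proof of the graph product theorem for streaming distinguishers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lohrey, L\"uck, Thumm and Xochitemol showed that small-space distinguishers, a kind of randomized streaming algorithm for the word problem, transfer from left-cancellative monoids to their graph products. We give a short and self-contained proof. The algorithm runs the given distinguishers and keeps two counters per factor modulo a random prime. Its analysis needs neither a normal form theorem for graph products nor any result on linear groups. The factor $n^2$ in the known error bound also drops to $\bigO(n)$. We add short proofs of the companion results for wreath products and linear monoids.
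\end{abstract}

\maketitle

\section{Introduction}

\subsection{Streaming algorithms for word problems}
The word problem of a finitely generated (f.g.) monoid $M$ asks whether two words over the generators have the same value in $M$. A streaming algorithm sees each word only once, from left to right. Such algorithms were studied by Lohrey, L\"uck, Thumm and Xochitemol \cite{LLTX}; see also the conference papers \cite{LL22,LX24,LTX26}. Their central notion is the \emph{$(\epsilon_0,\epsilon_1)$-distinguisher}. It makes one random choice and then processes two words of length at most $n$ deterministically and separately. Words with different values may reach the same memory state with probability at most $\epsilon_0(n)$. Words with the same value may reach different states with probability at most $\epsilon_1(n)$.

\subsection{The graph product theorem}
Our subject is the main transfer theorem of \cite[Section~5.2]{LLTX}, whose version for groups appeared in \cite{LX24}. Suppose that the f.g.\ left-cancellative monoids $M_1,\ldots,M_c$ have $(\epsilon_0,\epsilon_1)$-distinguishers of total space complexity $s(n)$, and let $d \ge 1$ be a constant. The theorem says that every graph product of the $M_i$ has a $(\zeta_0,\zeta_1)$-distinguisher of space complexity $\bigO(s(n)+\log n)$, where
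\begin{equation}\label{eq-old}
\zeta_0(n) = 2(n+c)^2\epsilon_0(n)+1/n^d, \qquad \zeta_1(n) = 2(n+c)^2\epsilon_1(n).
\end{equation}

The only proof that we know is the one in \cite{LLTX,LX24}. It uses a transducer to translate the input into a word over a right-angled Artin group, and then follows rewriting sequences through the transducer in both directions. It depends on three substantial results: the normal form theorem for graph products of monoids \cite{DG23}, the linearity of right-angled Artin groups \cite{Hum94}, and the existence of logspace distinguishers for linear groups.

We prove the theorem, with slightly better bounds, without any of these (Theorem~\ref{thm-GP}). The only outside fact used is Chebyshev's bound on the size of the $m$-th prime. The proof has three steps.
\begin{itemize}
\item We attach a quadratic polynomial to each factor $M_i$. When the distinguisher for $M_i$ changes its state from $p$ to $q$, we shift the variable of this polynomial by $q-p$.
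\item Words with equal values produce equal polynomials, because these shifts define an action of the graph product.
\item Words with different values are told apart, because the last uncancelled shift can be read off by rounding a quotient of two coefficients.
\end{itemize}

\subsection{Further upper bounds}
An open problem in \cite[Section~5.2]{LLTX} asks whether the quadratic factor in \eqref{eq-old} can be removed or lowered. For $\epsilon_0=\epsilon_1$ our algorithm achieves a linear factor (Theorem~\ref{thm-linear-error}). In Section~\ref{sec-further} we also treat the two other main sources of logspace distinguishers in \cite{LLTX}: wreath products, again with a linear factor (Theorem~\ref{thm-wreath}), and linear monoids (Theorem~\ref{thm-lin}). These two proofs are condensed forms of the known arguments, and the proof of the graph product theorem does not use them. We do not address the remaining results of \cite{LLTX}, such as the variant of the graph product theorem in which each $M_i\setminus\{1\}$ is an ideal.

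\subsection*{Related results}
The idea of recording the difference $q-p$ of consecutive states is taken from \cite{LLTX,LX24}. It is close to Kim's observation \cite{Kim12} that the kernel of the map from a graph product of groups to the direct product depends only on the graph and the orders of the factors; see also \cite{LP26}. Hsu and Wise \cite{HW99}, and Davis and Januszkiewicz \cite{DJ00}, embedded right-angled Artin groups into Coxeter groups. Up to rescaling and an additive constant, our shifts are the maps obtained by composing the embedding of Hsu and Wise with the Tits representation. So the representation is essentially known. What we add is a form of it in which a short ping-pong argument recovers the last syllable exactly, and the use of this fact in place of normal forms. The inequality that drives the argument is the one from the classical reduction of binary quadratic forms. Reduction modulo a random prime is the usual fingerprinting method \cite{KR87}.

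\section{Preliminaries}

We write $[a,b]$ for the set of integers between $a$ and $b$, and $\Sigma^{\le n}$ for the set of words of length at most $n$ over $\Sigma$. If $\Sigma$ generates the monoid $M$, then $u \equiv_M v$ means that $u,v\in\Sigma^*$ have the same value in $M$. The monoid is \emph{left-cancellative} if $ab=ab'$ implies $b=b'$.

\subsection{Graph products}
Let $M_1,\ldots,M_c$ be monoids with pairwise disjoint finite generating sets $\Sigma_1,\ldots,\Sigma_c$, and let $I$ be a symmetric and irreflexive relation on $[1,c]$. The \emph{graph product} $M=\GP(M_1,\ldots,M_c,I)$ is generated by $\Sigma=\bigcup_i\Sigma_i$. Its defining relations are those of the $M_i$, together with $ab=ba$ for $a\in\Sigma_i$, $b\in\Sigma_j$ and $(i,j)\in I$. In particular, if all $M_i$ act from the right on one set, and the actions of $M_i$ and $M_j$ commute for $(i,j)\in I$, then these actions extend to $M$. For $w\in\Sigma^*$, let $\pi_i(w)$ be the subword consisting of all letters from $\Sigma_i$.

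\subsection{Distinguishers}
We use the model of \cite{LLTX}. A \emph{semiPFA} $\mathcal{A}=(Q,\Sigma,\iota,\delta)$ is a finite automaton with a deterministic transition function $\delta$, whose initial state $o\in Q$ is drawn from the distribution $\iota$. A sequence $\mathcal{R}=(\mathcal{A}_n)_{n\ge0}$ of semiPFAs $\mathcal{A}_n=(Q_n,\Sigma,\iota_n,\delta_n)$ is an \emph{$(\epsilon_0,\epsilon_1)$-distinguisher} for $M$ if, for all large enough $n$ and all $u,v\in\Sigma^{\le n}$, the following hold:\footnote{We never use monotonicity of the error bounds, and we allow them to exceed $1$, as the bounds in \eqref{eq-old} may do.}
\begin{itemize}
\item if $u\not\equiv_M v$, then $\delta_n(o,u)=\delta_n(o,v)$ with probability at most $\epsilon_0(n)$;
\item if $u\equiv_M v$, then $\delta_n(o,u)\neq\delta_n(o,v)$ with probability at most $\epsilon_1(n)$.
\end{itemize}
Its \emph{space complexity} is $s(\mathcal{R},n)=\lceil\log_2|Q_n|\rceil$. Below, $n$ is always large enough for all given distinguishers.

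Let $S\subseteq\Sigma^{\le n}$ be non-empty. We call an initial state $o$ \emph{complete on $S$} if words of $S$ with the same value lead from $o$ to the same state. We call it \emph{sound on $S$} if words of $S$ that lead from $o$ to the same state have the same value.

\begin{lemma}\label{lem-union}
The random initial state fails to be complete on $S$ with probability at most $(|S|-1)\,\epsilon_1(n)$. It fails to be sound on $S$ with probability at most $\binom{|S|}{2}\epsilon_0(n)$.
\end{lemma}

\begin{proof}
Both bounds are union bounds. For the first, fix one word of $S$ for each value that occurs, and compare every other word with the fixed word of the same value. For the second, consider all pairs.
\end{proof}

\subsection{Primes}
A non-zero integer of absolute value at most $2^L$ has at most $L$ prime divisors. By Chebyshev's bound, the $m$-th prime is $\bigO(m\log m)$, so it has $\bigO(\log m)$ bits.

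\section{Distinguishers for graph products}\label{sec-GP}

\subsection{Shifting quadratic polynomials}
For $i\in[1,c]$ let $D(i)=\{j\neq i \colon (i,j)\notin I\}$. For a vector $x=(y_1,z_1,\ldots,y_c,z_c)\in\Z^{2c}$ put
\[
N_i = 1+\sum_{j\in D(i)} z_j ,
\]
and consider the polynomial $N_iX^2+y_iX+z_i$. For $k\in\Z$, the map $T_i^k\colon\Z^{2c}\to\Z^{2c}$ substitutes $X+k$ for $X$ in this polynomial. That is, it replaces
\begin{equation}\label{eq-T}
(y_i,\;z_i) \quad\text{by}\quad (y_i+2kN_i,\;\; z_i+ky_i+k^2N_i)
\end{equation}
and keeps all other coordinates. Since $N_i$ does not involve $y_i$ or $z_i$, it is unchanged by $T_i^k$. If $(i,j)\in I$, then neither of $T_i^k$ and $T_j^l$ reads a coordinate that the other changes. Hence
\begin{equation}\label{eq-rel}
T_i^0=\mathrm{id}, \qquad T_i^kT_i^l=T_i^{k+l}, \qquad T_i^kT_j^l=T_j^lT_i^k \ \text{ for } (i,j)\in I .
\end{equation}

A \emph{move} is a pair $(i,k)$ with \emph{type} $i\in[1,c]$ and \emph{shift} $k\in4\Z$. The \emph{vector} of a sequence of moves is obtained by applying the corresponding maps $T_i^k$, in order, to the zero vector. A move of type $i$ in a sequence is \emph{exposed} if every later move has a type $j$ with $(i,j)\in I$. Only the last move of type $i$ can be exposed. Let $\kappa_i$ be the shift of the exposed move of type $i$, and put $\kappa_i=0$ if there is none. A sequence is \emph{reduced} if no shift is $0$ and no two moves of the same type $i$ are separated only by moves of types $j$ with $(i,j)\in I$.

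\begin{lemma}\label{lem-read}
The vector of a reduced sequence satisfies, for all $j\in[1,c]$,
\begin{equation}\label{eq-inv}
|y_j|\le z_j \qquad\text{and}\qquad |y_j-2\kappa_jN_j|<N_j .
\end{equation}
In particular, the vector determines $\kappa_j$: it is the integer nearest to $y_j/(2N_j)$.
\end{lemma}

\begin{proof}
We use induction on the length. For the empty sequence, $y_j=z_j=\kappa_j=0$ and $N_j=1$. Now suppose that \eqref{eq-inv} holds, so that all $z_j$ are non-negative. Append a move $(i,k)$ such that the sequence stays reduced, and mark the new values with a prime. Then $|k|\ge4$. Moreover $\kappa_i=0$, and therefore $|y_i|<N_i$.

For $j=i$ we have $\kappa_i'=k$ and $N_i'=N_i$. Thus $|y_i'-2\kappa_i'N_i'|=|y_i|<N_i'$ and
\[
z_i' \ \ge\ (k^2-|k|)N_i \ \ge\ (2|k|+1)N_i \ \ge\ |y_i'| .
\]
If $(i,j)\in I$, then none of $y_j,z_j,N_j,\kappa_j$ changes. If $j\in D(i)$, then $y_j$ and $z_j$ do not change, $\kappa_j'=0$, and
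\[
|y_j| \ \le\ z_j \ <\ N_i \ \le\ z_i' \ <\ N_j' . \qedhere
\]
\end{proof}

\subsection{The transfer theorem}
The bounds in the following theorem are at least as good as \eqref{eq-old}, because $n(2n+1)\le2(n+c)^2$.

\begin{theorem}\label{thm-GP}
Let $M=\GP(M_1,\ldots,M_c,I)$, where each $M_i$ is an f.g.\ left-cancellative monoid with an $(\epsilon_0,\epsilon_1)$-distinguisher $\mathcal{R}_i$. Put $s(n)=\sum_{i=1}^c s(\mathcal{R}_i,n)$ and let $d\ge1$ be a constant. Then $M$ has a $(\zeta_0,\zeta_1)$-distinguisher with
\[
\zeta_0(n)=n(2n+1)\,\epsilon_0(n)+1/n^d, \qquad \zeta_1(n)=2n\,\epsilon_1(n)
\]
and space complexity $s(n)+\bigO(\log(n+s(n)))$.
\end{theorem}

\begin{proof}
We may round $d$ up to an integer. Fix $n$, write $s=s(n)$, and let $(Q_i,\Sigma_i,\iota_i,\delta_i)$ be the semiPFA of $\mathcal{R}_i$ for length $n$. Rename its states so that $Q_i\subseteq\{0,4,8,\ldots,4(2^s-1)\}$. Put $L=n(2s+c+5)$. The distinguisher is Algorithm~\ref{alg-GP}. It stores $s$ bits for the states $q_i$, and $2c+1$ numbers of $\bigO(\log(n+s))$ bits each.

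\begin{algorithm}[t]
\SetKwInput{KwGlobal}{global variables}
\SetKwInput{KwInit}{initialization}
\SetKwInput{KwNext}{next input letter}
\KwGlobal{$q_i\in Q_i$ for $i\in[1,c]$, a prime $\ell$, a vector $x\in[0,\ell-1]^{2c}$}
\BlankLine
\KwInit{}
draw each $q_i$ from $\iota_i$\\
independently, draw $\ell$ uniformly from the first $Ln^d$ primes\\
$x:=0$\\
\BlankLine
\KwNext{$a\in\Sigma_i$}
$x:=T_i^{\,\delta_i(q_i,a)-q_i}(x) \bmod \ell$\\
$q_i:=\delta_i(q_i,a)$
\caption{A distinguisher for $\GP(M_1,\ldots,M_c,I)$.}\label{alg-GP}
\end{algorithm}

Let $o_i$ be the initial value of $q_i$. For a word $w$, let $q_i(w)=\delta_i(o_i,\pi_i(w))$, and let $x(w)\in\Z^{2c}$ be the vector that the algorithm would compute without reducing modulo $\ell$. The formulas \eqref{eq-T} have integer coefficients, so the stored vector is $x(w)\bmod\ell$.

Fix $u,v\in\Sigma^{\le n}$, and let $S_i$ consist of all prefixes of $\pi_i(u)$ and of $\pi_i(v)$. Then $\sum_i(|S_i|-1)\le2n$, and hence $\sum_i\binom{|S_i|}{2}\le n(2n+1)$.

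\begin{claim}\label{claim-complete}
If $u\equiv_M v$ and every $o_i$ is complete on $S_i$, then $x(u)=x(v)$ and $q_i(u)=q_i(v)$ for all $i$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim-complete}.}
By completeness, there are maps $h_i\colon M_i\to4\Z$ that send the value of each $w\in S_i$ to $\delta_i(o_i,w)$; on other elements we define them arbitrarily. Let $m\in M_i$ act on $M_1\times\cdots\times M_c\times\Z^{2c}$ by
\[
(m_1,\ldots,m_c,\,x)\ \longmapsto\ \bigl(m_1,\ldots,m_im,\ldots,m_c,\ T_i^{\,h_i(m_im)-h_i(m_i)}(x)\bigr).
\]
By \eqref{eq-rel}, this is a right action of $M_i$, and the actions of $M_i$ and $M_j$ commute for $(i,j)\in I$. So $M$ acts, and $u$ and $v$ send $(1,\ldots,1,0)$ to the same tuple $(m_1,\ldots,m_c,x)$. By the choice of the $h_i$, we have $x(u)=x=x(v)$ and $q_i(u)=h_i(m_i)=q_i(v)$.

\begin{claim}\label{claim-sound}
If $u\not\equiv_M v$, every $o_i$ is sound on $S_i$, and $q_i(u)=q_i(v)$ for all $i$, then $x(u)\neq x(v)$.
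\end{claim}

\noindent\emph{Proof of Claim~\ref{claim-sound}.}
Let $P_i=\{\delta_i(o_i,w)\colon w\in S_i\}$. By soundness, there is a map $g_i\colon P_i\to M_i$ that sends $\delta_i(o_i,w)$ to the value of $w$, for all $w\in S_i$. A \emph{step} is a triple $(i,p,q)$ with $p,q\in P_i$ such that $g_i(p)\,m=g_i(q)$ for some $m\in M_i$. By left-cancellativity $m$ is unique, and we call it the \emph{value} of the step. Thus $(i,p,p)$ has value $1$. If $(i,p,q)$ and $(i,q,r)$ are steps with values $m$ and $m'$, then $(i,p,r)$ is a step with value $mm'$.

A \emph{walk} is a sequence of steps in which, for every $i$, the steps of type $i$ form a chain $(i,o_i,p_1),(i,p_1,p_2),\ldots$ Its \emph{end point} is the tuple of the ends of these $c$ chains, where an empty chain ends in $o_i$. Its \emph{value} is the product in $M$ of the values of its steps. Reading $(i,p,q)$ as the move $(i,q-p)$, we can also speak of its vector and of its exposed steps. Swapping adjacent steps of types $i,j$ with $(i,j)\in I$ preserves the end point, the value and the vector.

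The runs on $u$ and $v$ give two walks with vectors $x(u)$ and $x(v)$. They have the same end point and different values. We shorten this pair of walks by the following operations for as long as possible.
\begin{itemize}
\item[(a)] Delete a step $(i,p,p)$.
\item[(b)] If steps $(i,p,q)$ and $(i,q,r)$ are separated only by steps of types $j$ with $(i,j)\in I$, make them adjacent and replace them by $(i,p,r)$.
\item[(c)] If the same step is exposed in both walks, move it to the end of both and delete it there.
\end{itemize}
After each operation, the two walks still have the same end point and different values. By \eqref{eq-rel}, operations (a) and (b) do not change the vectors, and (c) applies the same bijection to both. So it suffices to show that the final walks $V$ and $V'$ have different vectors.

Both are reduced, since (a) and (b) no longer apply. They are not both empty, since their values differ. Say that $V$ ends with the step $(i,p,q)$, so that $\kappa_i(V)=q-p\neq0$. If $V'$ has no exposed step of type $i$, then $\kappa_i(V')=0$. Otherwise this step has the form $(i,p',q)$, because the end points agree, and $p'\neq p$, because (c) does not apply. In both cases $\kappa_i(V)\neq\kappa_i(V')$, and the vectors differ by Lemma~\ref{lem-read}.

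\medskip
We can now bound the error probabilities.

\medskip\noindent
\emph{Case 1.} $u\equiv_M v$. By Claim~\ref{claim-complete}, an error requires that some $o_i$ is not complete on $S_i$. By Lemma~\ref{lem-union}, this has probability at most $2n\,\epsilon_1(n)$.

\medskip\noindent
\emph{Case 2.} $u\not\equiv_M v$. By Claim~\ref{claim-sound}, an error requires that some $o_i$ is not sound on $S_i$, or that $x(u)-x(v)$ is non-zero but vanishes modulo $\ell$. By Lemma~\ref{lem-union}, the first event has probability at most $n(2n+1)\,\epsilon_0(n)$.

For the second event, fix the $o_i$. If all coordinates of $x$ have absolute value at most $B\ge1$, then $|N_i|\le cB$. So the coordinates of $T_i^k(x)$ have absolute value at most $c(|k|+1)^2B$, which is at most $2^{2s+c+4}B$ for the shifts that occur. Hence the coordinates of $x(u)-x(v)$ have absolute value at most $2^L$. A non-zero one is divisible by at most $L$ of the $Ln^d$ primes, so the second event has probability at most $1/n^d$.
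\end{proof}

\section{Further upper bounds}\label{sec-further}

\subsection{A linear error factor}
If we shorten the walks before making the random choices, then only linearly many pairs of words have to be separated.

\begin{theorem}\label{thm-linear-error}
In Theorem~\ref{thm-GP}, the same algorithm also satisfies the bound
\[
\zeta_0(n)=(2n+1)\,\epsilon_0(n)+2n\,\epsilon_1(n)+1/n^d .
\]
\end{theorem}

\begin{proof}
Let $u\not\equiv_M v$. If $\pi_i(u)\not\equiv_{M_i}\pi_i(v)$ for some $i$, then the error probability is at most $\epsilon_0(n)$. Otherwise, define walks as in Claim~\ref{claim-sound}, but let $P_i\subseteq M_i$ be the set of values of the words in $S_i$, let $g_i$ be the inclusion, and let all chains start in $1$. Then $u$ and $v$ give walks with the same end point and different values. Operations (a)--(c) turn them into walks $V$ and $V'$ that do not depend on any random choice. Say that $V$ ends with $(i,p,q)$.

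For each step of $V$ or $V'$, form the pair of its two points. If $V'$ has an exposed step $(i,p',q)$, add the pair $(p,p')$. This gives at most $2n+1$ pairs, each consisting of two distinct elements of some $P_j$. Represent each element by a fixed word of $S_j$. With probability at least $1-2n\,\epsilon_1(n)-(2n+1)\,\epsilon_0(n)$, all $o_j$ are complete on $S_j$ and the two words of each pair reach different states.

In this event, take the maps $h_j$ from Claim~\ref{claim-complete} and read a step $(j,r,r')$ as the move $(j,h_j(r')-h_j(r))$. The original walks then have the vectors $x(u)$ and $x(v)$, and by \eqref{eq-rel} the operations (a)--(c) do not affect whether the two vectors are equal. As the $h_j$ separate all pairs, the move sequences of $V$ and $V'$ are reduced and $\kappa_i(V)\neq\kappa_i(V')$. So $x(u)\neq x(v)$ by Lemma~\ref{lem-read}. The choice of $\ell$ adds an error of at most $1/n^d$, as before.
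\end{proof}

\subsection{Distinguishers for wreath products}
Let $G$ be a group with a finite symmetric generating set $\Sigma$. Let $A$ be an f.g.\ abelian group, written as a product of cyclic groups of infinite or prime power order, and let $\Gamma$ consist of the generators $\pm1$ of these factors. A word $w$ over $\Sigma\uplus\Gamma$ represents the element $(f_w,g_w)$ of the restricted wreath product $A\wr G$. Here $g_w$ is the product of the $\Sigma$-letters of $w$, and $f_w(g)\in A$ is the sum of those $\Gamma$-letters for which the preceding $\Sigma$-letters have product $g$.

The next theorem is proved in \cite[Section~5.4]{LLTX} with factors of order $n^2$. We keep the polynomial encoding used there, as well as the treatment of prime powers due to Agrawal and Biswas \cite{AB03}.

\begin{theorem}\label{thm-wreath}
Let $\mathcal{R}$ be an $(\epsilon_0,\epsilon_1)$-distinguisher for $G$ and let $d\ge1$. Then $A\wr G$ has a $(2n\max\{\epsilon_0,\epsilon_1\}+1/n^d,\ 2n\,\epsilon_1)$-distinguisher with space complexity $\bigO(s(\mathcal{R},n)+\log n)$.
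\end{theorem}

\begin{proof}
Run $\mathcal{R}$, with state set $Q=[0,|Q|-1]$, on the $\Sigma$-letters of the input $w$. Let $F_w(q)\in A$ be the sum of the $\Gamma$-letters that are read in state $q$. The algorithm stores the current state and a fingerprint of $F_w$. For inputs $u,v$ of length at most $n$, let $S$ consist of the prefixes of their projections to $\Sigma$. Then $|S|\le2n+1$.

Let $(f_u,g_u)=(f_v,g_v)$. With probability at least $1-2n\,\epsilon_1$, the state reached by a word of $S$ is a function $h$ of its value. Then the final states agree, and $F_u(q)=\sum_{h(g)=q}f_u(g)=F_v(q)$ for all $q$.

If $g_u\neq g_v$, the error is at most $\epsilon_0$. If $f_u(g)\neq f_v(g)$ for some $g$, then $g$ is the value of some $w_0\in S$. Compare $w_0$ with the other words of $S$. With probability at least $1-2n\max\{\epsilon_0,\epsilon_1\}$, the words of $S$ that reach the same state $q$ as $w_0$ are exactly those with value $g$. Then $F_u(q)=f_u(g)\neq f_v(g)=F_v(q)$.

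It remains to fingerprint $F_w$, which we do separately for each cyclic factor of $A$. In a factor $\Z$ we have $|F_u(q)-F_v(q)|\le2n$, so we may replace it by $\Z/p\Z$ for the least prime $p>2n$. Hence consider a factor $\Z/p^k\Z$. Take the least $e\ge1$ with $p^e\ge|Q|n^d$, and a monic $\phi\in\Z[t]$ of degree $e$ that is irreducible modulo $p$. Draw $\alpha$ uniformly from the ring $R=\Z[t]/(p^k,\phi)$ and maintain $\sum_qF_w(q)\alpha^q$; a letter $\pm1$ read in state $q$ adds $\pm\alpha^q$. This takes $\bigO(\log|Q|+\log n)$ bits.

If $F_u$ and $F_v$ differ in this factor, write $\sum_q(F_u(q)-F_v(q))t^q=p^jP(t)$ with $j<k$, $\deg P<|Q|$ and $P\not\equiv0\bmod p$. Since $R$ is free over $\Z/p^k\Z$, equal fingerprints force $P(\alpha)\in pR$. So $\alpha$ gives a root of $P$ in the field $R/pR$, which has probability at most $|Q|/p^e\le1/n^d$.
\end{proof}

\subsection{Distinguishers for linear monoids}
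The last result is from \cite[Section~4.3]{LLTX} and goes back to \cite{LZ77,Sim79}. We choose the finite field before the evaluation point, so that all characteristics can be handled together. We use the Schwartz--Zippel lemma \cite{Sch80,Zip79}: a non-zero polynomial of total degree $D$ over a finite field $E$ vanishes at a uniformly random point with probability at most $D/|E|$.

\begin{theorem}\label{thm-lin}
For every $d\ge1$, every f.g.\ monoid $M$ of matrices over a field has a $(1/n^d,0)$-distinguisher with space complexity $\bigO(\log n)$.
\end{theorem}

\begin{proof}
Assume that $d$ is an integer. The entries of the generators generate a field that is a finite extension of $F(t_1,\ldots,t_m)$ for a prime field $F$. By restricting scalars, we may assume that it equals $F(t_1,\ldots,t_m)$. Let $\Lambda=\Z$ if $F=\mathbb{Q}$, and $\Lambda=F$ otherwise. Write every generator $a$ as $\hat a/\tau$, where the common denominator $\tau\ne0$ and the entries of $\hat a$ lie in $\Lambda[t_1,\ldots,t_m]$. For a word $w$, let $\hat w$ be the product of the corresponding matrices $\hat a$.

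The algorithm draws a ring homomorphism $\varphi$ from $\Lambda[t_1,\ldots,t_m]$ to a finite field $E$. If $\varphi(\tau)=0$, it ignores the input. Otherwise it multiplies the matrices $\varphi(\hat a)/\varphi(\tau)$. Words with equal values always reach the same state. If $u\not\equiv_M v$, let $P$ be $\tau$ times a non-zero entry of $\tau^{|v|}\hat u-\tau^{|u|}\hat v$. An error requires $\varphi(P)=0$. For some integer constant $\gamma$, the polynomial $P$ has degree at most $\gamma n$ and, if $\Lambda=\Z$, coefficients of absolute value at most $2^{\gamma n}$.

Put $N=2\gamma n^{d+1}$. If $\Lambda$ is finite, let $E$ be its smallest extension field with at least $N$ elements. If $\Lambda=\Z$, let $E=\Z/\ell\Z$ with $\ell$ uniform among the first $N$ primes above $N$. In both cases, $P$ becomes the zero polynomial over $E$ with probability at most $\gamma n/N$. Now draw the $\varphi(t_j)\in E$ independently and uniformly. By the Schwartz--Zippel lemma, the total error is at most $2\gamma n/N=1/n^d$. The algorithm stores $E$ and a constant number of its elements, which takes $\bigO(\log n)$ bits.
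\end{proof}

\section{Open problems}

We do not know whether the factor $n$ in Theorems~\ref{thm-linear-error} and~\ref{thm-wreath} can be removed. Nor do we know whether Theorem~\ref{thm-GP} holds with $\zeta_0(n)=\bigO(n)\,\epsilon_0(n)+1/n^d$ for arbitrary $\epsilon_1$. Theorem~\ref{thm-linear-error} gives this when $\epsilon_1=\bigO(\epsilon_0)$.

\begin{thebibliography}{99}

\bibitem{AB03}
M.~Agrawal and S.~Biswas, Primality and identity testing via Chinese remaindering, \emph{J. ACM} 50 (2003), 429--443.

\bibitem{DG23}
Y.~Dandan and V.~Gould, On graph products of monoids, \emph{J. Algebra} 620 (2023), 113--156.

\bibitem{DJ00}
M.~W. Davis and T.~Januszkiewicz, Right-angled Artin groups are commensurable with right-angled Coxeter groups, \emph{J. Pure Appl. Algebra} 153 (2000), 229--235.

\bibitem{HW99}
T.~Hsu and D.~T. Wise, On linear and residual properties of graph products, \emph{Michigan Math. J.} 46 (1999), 251--259.

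\bibitem{Hum94}
S.~P. Humphries, On representations of Artin groups and the Tits conjecture, \emph{J. Algebra} 169 (1994), 847--862.

\bibitem{KR87}
R.~M. Karp and M.~O. Rabin, Efficient randomized pattern-matching algorithms, \emph{IBM J. Res. Develop.} 31 (1987), 249--260.

\bibitem{Kim12}
S.~Kim, Surface subgroups of graph products of groups, arXiv:1205.3090, 2012.

\bibitem{LP26}
I.~J. Leary and N.~Petrosyan, Universal structure of graph product kernels, arXiv:2605.07853, 2026.

\bibitem{LZ77}
R.~J. Lipton and Y.~Zalcstein, Word problems solvable in logspace, \emph{J. ACM} 24 (1977), 522--526.

\bibitem{LL22}
M.~Lohrey and L.~L\"uck, Streaming word problems, \emph{Proc. MFCS 2022}, LIPIcs 241, 72:1--72:15.

\bibitem{LLTX}
M.~Lohrey, L.~L\"uck, A.~Thumm and J.~Xochitemol, Streaming algorithms for groups and semigroups, arXiv:2202.04060.

\bibitem{LTX26}
M.~Lohrey, A.~Thumm and J.~Xochitemol, Distinguishing elements in semigroups, \emph{Proc. MFCS 2026}, LIPIcs 386, article 30.

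\bibitem{LX24}
M.~Lohrey and J.~Xochitemol, Streaming in graph products, \emph{Proc. MFCS 2024}, LIPIcs 306, 71:1--71:17.

\bibitem{Sch80}
J.~T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} 27 (1980), 701--717.

\bibitem{Sim79}
H.-U. Simon, Word problems for groups and contextfree recognition, \emph{Proc. FCT 1979}, Akademie-Verlag, 417--422.

\bibitem{Zip79}
R.~Zippel, Probabilistic algorithms for sparse polynomials, \emph{Proc. EUROSAM 1979}, LNCS 72, 216--226.

\end{thebibliography}

\end{document}
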